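\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\NN}{\mathcal{N}}
\begin{document}

\title{Maximum mass, critical charge and critical dimension of q-stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We treat q-stars in all dimensions $D\geq4$ analytically. For asymptotically flat thin-wall stars with nonnegative pressure we prove sharp bounds on the mass and the radius, valid for every gauge coupling. Neutral stars, in flat or anti de Sitter spacetime, can become radially unstable only for $D\leq10$, but in flat spacetime a nearly critical charge produces an instability in every dimension. Above the critical charge the family ends on an extremal black hole. We also construct exact solutions of the field equations that converge to thin-wall stars.
\end{abstract}

PACS number(s): 11.27.+d, 04.40.-b, 04.40.Nr

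\section{Introduction}

A complex scalar field with harmonic time dependence can be held in equilibrium by its own gravity, forming a boson star \cite{kaup,rb}. There are versions with quartic couplings \cite{csw} and with electric charge \cite{jb}. For a free field in four dimensions existence is a theorem \cite{bw}. In more dimensions the stars of a free field are found to be radially unstable \cite{franzin}.

If the potential supports q-balls \cite{coleman}, the matter is bound even without gravity, and one obtains q-stars \cite{lynn}. Prikas \cite{prikas} integrated their thin-wall equations numerically, with and without charge, in flat and anti de Sitter spacetime. He concluded that stars in 5, 6, 8 and 11 dimensions behave like those in 4, and that charged stars never collapse. Later numerical work used a potential with degenerate vacua, for which the tension of the wall matters. Those stars have a maximum mass in each dimension examined, and in four dimensions it grows with the charge \cite{cardoso}. Radially stable solutions of the full equations have been found for that potential in five dimensions, and for a quartic one in five and six \cite{mz}. Charged solutions with a de Sitter core and a nearly extremal exterior appear in \cite{bch,kmt}.

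Related facts are known for perfect fluids. For a linear equation of state, in a box or in anti de Sitter spacetime, the oscillations of the mass cease near eleven dimensions \cite{chavanis,vaganov,hammersley}. These works combine numerical integration with a linearization about the singular solution. For charged matter, Andr\'easson's inequality \cite{andreasson} limits the mass in terms of the radius and the charge, but gives no absolute limit. Maximum masses have been computed for small charge \cite{llqz} and numerically \cite{am}. Extremally charged dust \cite{mp} forms Bonnor stars, which come arbitrarily close to extremal black holes \cite{bonnor,lz}. The same limit was seen numerically for incompressible matter \cite{alz}.

Our aim is to determine, with proofs, how the q-stars of \cite{prikas} depend on the dimension $D\geq4$ and on the gauge coupling $e$. The coupling enters through $\kappa=e\sqrt{(D-2)/(D-3)}$, whose critical value is $1/2$. Our main result, Theorem \ref{Tmass}, is a sharp maximum mass and radius for asymptotically flat stars with nonnegative pressure, valid for all $e$. To our knowledge no such bound was known. It implies that nearly critical stars become unstable in every dimension. For $D\geq11$ the charge is the cause of this instability, since all neutral and weakly charged stars are then radially stable (Theorem \ref{Tdim}). Both conclusions of \cite{prikas} quoted above must therefore be revised. For $\kappa>1/2$ we show that the family ends on an extremal black hole (Theorem \ref{Tsuper}). Finally, we derive the thin-wall stars from the full field equations (Theorem \ref{Texact}).

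\section{Q-stars in $D$ dimensions}

We use the units of \cite{prikas}. With $m_\phi$ the scalar mass and $\epsilon^2=8\pi G_Dm_\phi^{D-2}$, lengths are measured in $1/(\epsilon m_\phi)$ and the action is proportional to
\begin{equation}
\int d^Dx\sqrt{-g}\left[\tfrac12\mathcal R-\Lambda-|\epsilon\nabla\phi-ie\mathcal A\phi|^2-U-\tfrac14\mathcal F^2\right],
\end{equation}
where $U=|\phi|^2-|\phi|^4+|\phi|^6/3$, $\Lambda\leq0$ and $e\geq0$. We take a purely electric field and
\begin{equation}
ds^2=-\alpha^2dt^2+a^{-2}dr^2+r^2d\Omega_{D-2}^2\ ,\qquad\phi=\sigma(r)e^{-i\omega t/\epsilon}\ .
\end{equation}
Let $\theta=\omega+e\mathcal A_t$, $\mu=\theta/\alpha$ and $w=\epsilon a\sigma_r$. The energy density, radial pressure and particle density of the scalar are
\begin{equation}
\rho=w^2+\mu^2\sigma^2+U\ ,\quad P=w^2+\mu^2\sigma^2-U\ ,\quad n=2\mu\sigma^2\ .
\end{equation}
We set $j=D-3$ and, for any quantity $X$,
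\begin{equation}
X'=\frac{dX}{d\tau}=\frac{ar}{j}\frac{dX}{dr}\ ,\qquad\hat X=\frac{r^2X}{j(j+1)}\ .
\end{equation}
Write $L=-\hat\Lambda\geq0$ and $z=\alpha'/\alpha$. Let $\NN(r)$ be the enclosed particle number and $y=\kappa\NN/r^j$. The independent field equations are\footnote{In the notation of \cite{prikas}, $A=a^2$ and $B=\alpha^{-2}$. The electric energy density is $AB\theta_r^2/2e^2$. The factor $AB$ is absent from the equations printed there.}
\begin{gather}
a'=\tfrac12(1-a^2-y^2)+L-\hat\rho\ ,\qquad az=\tfrac12(1-a^2-y^2)+L+\hat P\ ,\label{ein}\\
\NN'=r^j\hat n\ ,\qquad y'=-ay+\kappa\hat n\ ,\qquad\mu'=\kappa y-\mu z\ ,\label{max}\\
\frac{\epsilon^2a}{\alpha r^{j+1}}\left(a\alpha r^{j+1}\sigma_r\right)_r=F(\sigma,\mu)\equiv\left[(1-\sigma^2)^2-\mu^2\right]\sigma\ .\label{kg}
\end{gather}
The first of them can be written as
\begin{equation}\label{int}
\left[r^j(1-a^2)\right]_r=jr^{j-1}(2\hat\rho+y^2-2L)\ .
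\end{equation}
At the center $a=1$, $\NN=0$ and $\mu=\mu_c>0$. Since $\theta'=\alpha\kappa y$, $\theta$ is nondecreasing and $\mu$ stays positive. The mass function is defined by the first of the relations
\begin{equation}\label{mass}
a^2=1-\frac{2m}{r^j}+y^2-\frac{2\Lambda r^2}{(j+1)(j+2)}\ ,\qquad m'=r^j(a\hat\rho+\kappa y\hat n)\ .
\end{equation}
We put $M=m(\infty)$ and $N=\NN(\infty)$. These are the mass and the particle number, both divided by $(D-2)|S^{D-2}|$. A star cannot decay into free particles if $M<N$.

In the thin-wall limit one sets $w=0$ and $\sigma^2=1+\mu$ inside the star, and $\sigma=0$ outside \cite{lynn,prikas}. The interior is a charged perfect fluid with
\begin{equation}\label{eos}
P=\tfrac13(2\mu-1)(1+\mu)^2\ ,\quad n=\frac{dP}{d\mu}=2\mu(1+\mu)\ ,\quad\rho=\mu n-P\ .
\end{equation}
Written as integral equations from $r=0$, eqs. \ref{ein}--\ref{max} have a unique local solution, which depends smoothly on $\mu_c$ and $\kappa$. By a \emph{thin-wall star} we mean such a solution with $\mu_c\neq1/2$, cut at the first radius $R$ where $\mu=1/2$ and continued with $\rho=P=n=0$, such that $a>0$ everywhere. Outside we normalize $\alpha=a$. Then $\theta+\kappa y$ is constant, and in the gauge $\mathcal A_t(\infty)=0$,
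\begin{equation}\label{freq}
\omega=\tfrac12a(R)+\kappa y(R)\ .
\end{equation}

Differentiating the second of eqs. \ref{ein} and using eq. \ref{eos}, we find
\begin{gather}
a'=az-\mu\hat n\ ,\qquad z'=-(a+z)z+y^2+\mu\hat n+\tfrac2j(\hat P+L)\ ,\label{az}\\
(r^j\alpha K)'=\tfrac2jr^j\alpha(\hat P+L)\ ,\qquad K\equiv z-\mu\NN/r^j\ .\label{K}
\end{gather}
Near the center,
\begin{equation}\label{center}
\mu'=\frac{r^2}{(j+1)(j+2)}\Big[(\kappa^2-\mu^2)n-\frac{2\mu}j(P-\Lambda)\Big]_{\mu=\mu_c}+O(r^4)\ .
\end{equation}
Thus $R\to0$ as $\mu_c$ tends to $1/2$, from above if $\kappa<1/2$ and, for $\Lambda=0$, from below if $\kappa>1/2$. This is the q-ball limit.

We now construct all stars with $\kappa\leq1/2$. For every $\mu>0$ we have $\rho-n/2=(1+\mu)(2\mu-1)^2/3\geq0$. The function $Z=1+2L-(a+y)^2$ vanishes at the center and satisfies
\begin{equation}\label{Z}
Z'=(a+y)\left[2(\hat\rho-\kappa\hat n)-Z\right]+\frac{4aL}j\ ,\qquad2a(z-y)=Z+2\hat P\ .
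\end{equation}
Hence $Z>0$ for $r>0$, and wherever $\mu\geq1/2$,
\begin{equation}\label{dec}
-\mu'/\mu\geq z-y\geq Z/2a>0\ .
\end{equation}
In particular $\mu$ cannot reach $1/2$ from below.

Let $\mu_c>1/2$, and let $[0,r_1)$ be the maximal interval on which $a>0$ and $\mu>1/2$. There $(a\mu+\kappa y)'=(\kappa^2-\mu^2)\hat n\leq0$, so $a$ and $y$ are bounded. Eq. \ref{dec} gives
\begin{equation}\label{fin}
\int_0^{r_1}\frac{Z}{a^2}\frac{dr}r<\infty\ .
\end{equation}
The radius $r_1$ is finite. For $\Lambda=0$ this follows from eq. \ref{int} and $\rho\geq3/4$. For $\Lambda<0$ it follows from eq. \ref{fin}, because otherwise $Z\to\infty$.

Next, $Z'\geq-(a+y)Z$, and $\int(a+y)d\tau$ converges at $r_1$. Indeed $a\,d\tau=j\,dr/r$, and for $\kappa>0$ the range of $\tau$ is bounded above, because $\NN$ is bounded while $\NN'$ stays away from zero. So $Z$ stays away from zero near $r_1$. Since $a^2$ is Lipschitz in $r$, eq. \ref{fin} excludes $a(r_1)=0$. Therefore $\mu$ crosses $1/2$ transversally at $R=r_1$. Outside, eq. \ref{Z} still gives $z>y$. Hence $a$ increases and $\mu$ stays below $1/2$.

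For $\Lambda=0$ we integrate eq. \ref{K} and use eqs. \ref{ein}, \ref{mass} and \ref{freq} at the surface:
\begin{equation}
M-\omega N=\frac2j\int\theta\,\frac P{\mu n}\,d\NN\ .
\end{equation}
Here $\theta\leq\omega$, and $\omega<1/2$ because $Z(R)>0$. With $v=1/\mu$ we have $P/\mu n=(2+v-v^2)/6\leq3/8$. We have proved:

\begin{theorem}\label{Tsub}
Let $D\geq4$, $\Lambda\leq0$ and $0\leq\kappa\leq1/2$. The thin-wall stars form one smooth family, with exactly one star for each $\mu_c>1/2$. If $\Lambda=0$, all of them satisfy
\[
\frac MN<\frac12+\frac3{8(D-3)}<1\ .
\]
\end{theorem}

We turn to the perturbations of these stars. Let a dot denote $r\,d/dr$, and define
\begin{equation}
G=\frac{jz}a\ ,\quad H=\frac{j\mu\hat n}{a^2}\ ,\quad Y=\frac{jy}a\ ,\quad\beta=\frac\kappa\mu\ ,\quad\Gamma=G-\beta Y\ ,
\end{equation}
together with $p=d\ln(\mu n)/d\ln\mu=2+1/(1+v)$. Inside the star $\beta\leq1$ and $\Gamma>0$, and
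\begin{gather}
\dot\mu=-\Gamma\mu\ ,\qquad\dot a=(G-H)a\ ,\qquad\dot\NN=r^jaH/\mu\ ,\label{dots}\\
\dot H=H(2-p\Gamma-2G+2H)\ ,\label{H}\\
\dot G=j(H-G)+G(H-2G)+\tfrac13(2+v-v^2)H+Y^2+2jL/a^2\ .\label{G}
\end{gather}
Let $\delta=\mu_c\,\partial/\partial\mu_c$ at fixed $r$, $\eta=\delta\ln\mu$ and $f=-\delta\ln a$. Then
\[
\delta H=H(p\eta+2f)\ ,\qquad\delta G=(j+2G)f+H\eta-Y\delta y/a\ .
\]
By eq. \ref{dots}, $W=\delta\NN-ar^jf/\mu$ obeys $\dot W=-\beta YW$. It vanishes at the center, hence everywhere. So $\delta y=a\beta f$, and
\begin{equation}\label{jac}
\begin{split}
\dot f&=(p-1)H\eta-(j+2G-\beta Y-2H)f\ ,\\
\dot\eta&=-\left[j(1-\beta^2)+2\Gamma\right]f-(H+\beta Y)\eta\ ,
\end{split}
\end{equation}
with $\eta=1$ and $f=0$ at the center. Eq. \ref{mass} gives $\delta m=(a\mu+\kappa y)\delta\NN$. Including the motion of the surface, we get
\begin{equation}\label{first}
\frac{d\ln R}{d\ln\mu_c}=\frac\eta\Gamma\ ,\qquad\frac{dN}{d\ln\mu_c}=2aR^j\Big(f+\frac{H\eta}\Gamma\Big)\ ,\qquad dM=\omega\,dN\ ,
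\end{equation}
where all functions are evaluated at $R$.

Radial stability will always refer to the linear pulsations of the fluid \ref{eos}, which we treat by Chandrasekhar's method \cite{chandra}. For a displacement $\zeta(r)e^{i\Omega t}$, particle conservation gives $\delta\NN=-\zeta\NN_r$ and the $tr$ Einstein equation gives $f=-H\zeta/r$. So again $W=0$. Eqs. \ref{ein} keep their form to first order, and the Euler equation adds $\Omega^2\zeta/(a\alpha)^2$ to $(\ln\mu)_r$. The pulsation equations are therefore eqs. \ref{jac}, with $\Omega^2r^2/(a^2\alpha^2H)$ added inside the square bracket. The pressure vanishes on the displaced surface, which means $\Gamma f+H\eta=0$ at $R$. This is a Sturm--Liouville problem, and we call a star radially stable if all its eigenvalues $\Omega^2$ are positive.

Let $\vartheta(r)$ be the continuous polar angle of the solution $(\eta,f)$ of eqs. \ref{jac}, with $\vartheta(0)=0$. It crosses multiples of $\pi/2$ only upwards. Define $\vartheta_0\in(\pi/2,\pi)$ by $\tan\vartheta_0=-H(R)/\Gamma(R)$. By Sturm's oscillation theorem, the number of modes with $\Omega^2<0$ is the number of integers $k\geq0$ with $\vartheta_0+k\pi<\vartheta(R)$, and the star is stable if $\vartheta(R)<\vartheta_0$. By eq. \ref{first}, $dM/d\mu_c$ has the sign of $\sin(\vartheta_0-\vartheta(R))$. We will use three consequences.
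\begin{itemize}
\item[(a)] If $\eta>0$ on $[0,R]$, the star is radially stable, and $R$, $M$ and $N$ have positive derivatives in $\mu_c$.
\item[(b)] If $dM/d\mu_c<0$, the star has a growing mode.
\item[(c)] If $\vartheta(R)\to\infty$ as $\mu_c\to\infty$, then $M$ has infinitely many maxima and minima, and the number of growing modes tends to infinity.
\end{itemize}

\section{The case of weak or vanishing charge}

We first show that (c) applies when $j\leq7$, for any $\kappa\leq1/2$ and $\Lambda\leq0$. The mechanism is the focus known from linear equations of state \cite{chavanis,vaganov}. In the variables $\mu/\mu_c$ and $\mu_c^{3/2}r$ the equations depend smoothly on $1/\mu_c$. At $1/\mu_c=0$ they describe a neutral fluid with $\Lambda=0$ and $\rho=2P\propto\mu^3$. Eqs. \ref{H}--\ref{G} become
\begin{equation}\label{plane}
\dot H=H(2-5G+2H)\ ,\qquad\dot G=j(H-G)+G(H-2G)+\tfrac23H\ .
\end{equation}
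The density decreases outwards, so eq. \ref{int} gives $1-a^2\geq2j\hat\rho/(j+2)$. Hence $G=j(1-a^2)/2a^2+H/3\geq5H/9$ and $\dot H\leq H(2-7H/9)$. Thus $H$ is bounded, then $G$ and $1/a$ are bounded, and the limiting solution exists for all $r$.

Suppose that its angle $\vartheta$ is bounded. Then $\eta$ and $f$ eventually have fixed signs. By scale invariance, $\eta=1-3G/2$ and $f=3(H-G)/2$. These are multiples of the logarithmic derivatives of $r^2\mu^3$ and $a$, which are therefore eventually monotone. So $(G,H)$ tends to an equilibrium of eqs. \ref{plane}. It cannot be the origin, near which $\dot H>0$. The only other equilibrium with $G,H\geq0$ is $G=H=2/3$. There eqs. \ref{jac} read
\[
\dot f=\tfrac43\eta-jf\ ,\qquad\dot\eta=-(j+\tfrac43)f-\tfrac23\eta\ .
\]
The discriminant of the characteristic polynomial is $j^2-20(j+1)/3$, which is negative for $1\leq j\leq7$. So $\dot\vartheta$ is eventually bounded below by a positive constant, a contradiction.

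By continuous dependence, when $\mu_c$ is large $\vartheta$ passes any given multiple of $\pi$ inside the star. It cannot return, so $\vartheta(R)\to\infty$.

For $j\geq8$ the discriminant is positive. This says nothing about finite $\mu_c$, so we need a global argument. Take first $\kappa=0$, with any $\Lambda\leq0$. Recall that $0<v\leq2$ and $\dot v=Gv$. Define
\begin{equation}
g=\tfrac29(3+v)\ ,\qquad\text{so that}\qquad pg-2=\frac{4v^2}{9(1+v)}\ .
\end{equation}
We claim that throughout the star
\begin{equation}\label{trap}
H<g\ ,\qquad2H<G+g\ .
\end{equation}
Both inequalities hold at the center. Consider the first radius at which one of them fails.

If $H=g$ there, then $G\geq g$, and $\dot H\leq g(2-pg)<0\leq\dot g$. This is impossible.

Otherwise $G=g-x$ and $H=g-x/2$ with $x>0$. Eqs. \ref{H}--\ref{G}, with $j(H-G)\geq4x$ and $L\geq0$, give
\begin{equation}\label{quad}
\dot G+\dot g-2\dot H\geq c_0-c_1x+c_2x^2\ ,
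\end{equation}
\[
c_0=\frac{2v(9-v^2)(1+3v)}{81(1+v)}\ ,\quad c_1=\frac{v(5+26v-3v^2)}{18(1+v)}\ ,\quad c_2=\frac{5+3v}{2(1+v)}\ .
\]
The condition $c_1^2<4c_0c_2$ reads
\begin{equation}\label{disc}
v(5+26v-3v^2)^2<16(9-v^2)(1+3v)(5+3v)\ .
\end{equation}
It holds on $[0,2]$, because the positive number $5+26v-3v^2$ is less than both $8(1+3v)$ and $5(5+3v)$, and $40v\leq80\leq16(9-v^2)$. So $G+g-2H$ has a positive derivative at its first zero, which is also impossible. This proves eq. \ref{trap}.

The ratio $\psi=\eta/f$ starts from $+\infty$. For any $\kappa$ it obeys
\begin{equation}\label{ric}
\dot\psi=(j+2\Gamma)(\psi-1)+j\beta^2-H\psi\left[3+(p-1)\psi\right]\ .
\end{equation}
We compare it with $\psi_0=(10-v^2)/3\in[2,10/3]$. Where $\psi=\psi_0$,
\[
\dot\psi-\dot\psi_0\geq E(\Gamma,H)\equiv(8+2\Gamma)(\psi_0-1)+\tfrac23v^2\Gamma-H\psi_0\left[3+(p-1)\psi_0\right]\ .
\]
The function $E$ is affine, increasing in $\Gamma$ and decreasing in $H$. Here $\Gamma=G\geq0$, so by eq. \ref{trap} it suffices to check $E>0$ at the corners $(0,g/2)$ and $(g,g)$. From $g\leq10/9$ and $p\leq3$,
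\[
E(0,g/2)\geq8(\psi_0-1)-\tfrac53\psi_0-\tfrac{10}9\psi_0^2\ .
\]
The right side is concave and equals $2/9$ and $62/81$ at the ends of $[2,10/3]$. At the other corner, expansion gives
\[
\tfrac{81}2(1+v)E(g,g)=12-9v(v-1)+v(v-1)^2(55+10v-7v^2-v^3)\ .
\]
The last factor is at least $39$ on $[0,2]$, and $39(v-1)^2-9(v-1)>-1$. So the right side exceeds $10$. Since $f$ stays positive as long as $\eta$ does, we conclude that $\psi>\psi_0$ and $\eta>0$ throughout. Thus (a) applies.

The argument tolerates a small charge. By eq. \ref{K}, $K>0$, so $(1-\kappa^2v^2)G\leq\Gamma\leq G$. The bound on $\dot H$ at $H=g$ and the bound \ref{quad} each get worse by at most $C\kappa^2v^2$, with $C$ a numerical constant. Their margins are at least a positive constant times $v^2$; for the second one this follows from eq. \ref{disc}. In the last step the corner $(g,g)$ moves to $((1-\kappa^2v^2)g,g)$, where $E$ is still positive for small $\kappa$. None of these constants depends on $j$ or $\Lambda$. We have proved:

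\begin{theorem}\label{Tdim}
Let $\Lambda\leq0$. If $4\leq D\leq10$ and $0\leq\kappa\leq1/2$, then $M(\mu_c)$ has infinitely many maxima and minima, and the number of growing radial modes tends to infinity with $\mu_c$. There is an absolute constant $\kappa_0>0$ such that, if $D\geq11$ and $0\leq\kappa<\kappa_0$, every thin-wall star is radially stable and $R$, $M$, $N$ increase strictly with $\mu_c$.
\end{theorem}

\section{The case of strong charge}

In this section $\Lambda=0$. We will find the largest mass that a star with $P\geq0$ can have, when the coupling is arbitrary.

At $\kappa=\mu_c=1/2$ the interior equations have the solution $\mu\equiv1/2$, $y=z=1-a=y_B$, where
\begin{equation}\label{bon}
y_B'+(1-y_B)y_B=\hat\rho_0\ ,\qquad\rho_0=\tfrac34\ .
\end{equation}
This is extremal dust \cite{mp,bonnor,lz} of constant density. Let $\Theta$ be the Lane--Emden function defined by
\begin{equation}
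\Theta_{\xi\xi}+\frac{j+1}\xi\Theta_\xi+\Theta^{(j+2)/j}=0\ ,\qquad\Theta(0)=1\ ,\quad\Theta_\xi(0)=0\ .
\end{equation}
Substitution shows that eq. \ref{bon} is solved by
\[
\tau=j\ln\xi\ ,\qquad y_B=-\frac{\xi\Theta_\xi}{j\Theta}\ ,\qquad r=\sqrt{\frac{j+1}{j\rho_0}}\;\xi\,\Theta^{1/j}\ .
\]
While $a>0$, eq. \ref{int} bounds $r$, and $(r^jy_B)'=r^j\hat\rho_0$ with $y_B<1$. So $a$ vanishes at a finite $\tau$. Afterwards $a'=ay_B-\hat\rho_0<0$, and $r$ decreases. Hence $y_B$ reaches $1$ at the radius
\begin{equation}\label{Rstar}
R_*=\sqrt{\frac{D-2}{(D-3)\rho_0}}\ \max_\xi\ \xi\,\Theta(\xi)^{1/(D-3)}\ ,
\end{equation}
where the maximum is taken before the first zero of $\Theta$. For $D=4$ the tables of the polytrope of index 3 \cite{horedt} give $\max\xi\Theta\simeq1.17$, so $R_*\simeq1.91$.

We compare an arbitrary star with this solution. Suppose that on $[0,R]$ there is a Lipschitz function $c$ with
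\begin{equation}\label{comp}
c(0)=0\ ,\qquad c\leq1-a\ ,\qquad c'+ac\geq\hat\rho_0\ .
\end{equation}
Put $V=r^j$ and $Q=Vc$. Since $V'=aV$,
\[
\frac{dQ}{dV}\geq\frac{\hat\rho_0}a\geq\frac{\hat\rho_0}{1-Q/V}\ ,
\]
and $Q=Vy_B$ satisfies the corresponding equality. The derivative of the right side with respect to $Q$ is $O(V^{2/j-1})$, which is integrable at the center. Gronwall's inequality therefore gives $c\geq y_B$ for $r<\min(R,R_*)$. If $R\geq R_*$ we get $c(R_*)\geq1$, which contradicts $a>0$. So eq. \ref{comp} implies $R<R_*$.

It remains to find $c$. Let $b=1-a$, which is nonnegative by eq. \ref{int}. The first of eqs. \ref{ein} reads
\begin{equation}\label{b}
b'+ab=\hat\rho-\tfrac12(b^2-y^2)\ .
\end{equation}
The condition $P\geq0$ means $\mu\geq1/2$, so $\rho\geq\rho_0$ and $n\geq2\rho_0$.

For $\kappa\geq1/2$ we take $c=\min(b,y)$. Where $b\leq y$, eq. \ref{b} gives the required inequality. Where $y\leq b$ we use $y'+ay=\kappa\hat n\geq\hat\rho_0$.

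For $\kappa\leq1/2$ the last term of eq. \ref{b} has the wrong sign, since $Z=(b-y)(1+a+y)>0$. However, the same lack of charge forces the pressure to fall: by eq. \ref{dec}, $-\mu'/\mu\geq Z/2a\geq b-y$. We take $c=b/2\mu\leq b$ and obtain
\begin{equation}
2\mu(c'+ac)\geq\hat\rho-\tfrac12(b^2-y^2)+b(b-y)=\hat\rho+\tfrac12(b-y)^2\ .
\end{equation}
The function $\rho/\mu=\mu+4\mu^2/3+1/(3\mu)$ increases for $\mu\geq1/2$. Hence $\rho\geq2\mu\rho_0$, and eq. \ref{comp} holds.

So $R<R_*$ in both cases. By eq. \ref{K}, $z(R)>0$, which means $y^2<1-a^2$ at the surface. Therefore $M=R^j(1+y^2-a^2)/2<R^j<R_*^j$.

We will now show that stable stars approach these values. Fix $r_1<R_*$. For $(\mu_c,\kappa)$ near $(1/2,1/2)$ the interior solution, continued regardless of the sign of $P$, exists on $[0,r_1]$ and is close to the dust solution. On the dust solution $\beta=1$ and $\Gamma=0$, so $\dot\eta=-(H+Y)\eta$. Hence $\eta>0$ on $[0,r_1]$ for all parameters near $(1/2,1/2)$.

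Choose $\mu_1$ slightly above $1/2$. Since $\eta>0$, the solution with $(\mu_c,\kappa)=(\mu_1,1/2)$ has $\mu>1/2$ on $[0,r_1]$. By continuity, $R(\mu_1)>r_1$ for every $\kappa<1/2$ close enough to $1/2$. For such $\kappa$ we know that $R\to0$ as $\mu_c\to1/2$, so $R=r_1$ for some $\mu_c\in(1/2,\mu_1)$. This star is radially stable by (a). Its mass is as close as we wish to $r_1^jy_B(r_1)$, which tends to $R_*^j$ as $r_1\to R_*$.

Finally, the star with $\mu_c=1$ and $\kappa=1/2$ has mass strictly below $R_*^j$, and this mass depends continuously on $\kappa$. So for $\kappa$ just below $1/2$ some star with $\mu_c<1$ is heavier than the one with $\mu_c=1$. Then $dM/d\mu_c<0$ somewhere between them, and (b) applies. We have proved:

\begin{theorem}\label{Tmass}
Let $\Lambda=0$ and $D\geq4$. For every gauge coupling, every thin-wall star with $P\geq0$ satisfies
\[
R<R_*\ ,\qquad M<R_*^{D-3}\ .
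\]
This includes all stars with $\kappa\leq1/2$. Both bounds are sharp, and are approached by radially stable stars as $\kappa\to1/2$ from below. For every $\kappa<1/2$ close enough to $1/2$, the mass has a local maximum in $1/2<\mu_c<1$, and some stars in this range have a growing radial mode.
\end{theorem}

The comparison also applies to other self-bound matter. For $s=a+z$, eqs. \ref{ein} and \ref{az} give
\begin{equation}\label{s}
s'=1-s^2+2(1+1/j)\hat P\ ,\qquad s(0)=1\ .
\end{equation}
The charge has dropped out. With $\rho+P$ in place of $\mu n$ and a general charge density in place of $\kappa n$, the derivation holds for any static charged perfect fluid. If $P\geq0$, then $s\geq1$, and $c=b-(s-1)$ satisfies
\[
c'+ac=\hat\rho-(1+2/j)\hat P+(s-1)(s+1-2a)\ .
\]
So both bounds hold, for any $\rho_0>0$ and any regular charge distribution, whenever $P\geq0$, $P(R)=0$ and $\rho\geq\rho_0+(D-1)P/(D-3)$. In four dimensions this covers charged strange stars in the bag model, $\rho=\rho_0+3P$.

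The charged stars of \cite{prikas} have $e=1$, so $\kappa>1/2$. By eq. \ref{center}, the family that starts from the q-ball limit then has $\mu_c<1/2$ and negative pressure. We will now find where it ends, for any $\kappa>1/2$. While $\mu<1/2$, eq. \ref{K} gives $z<\mu y/\kappa$, and hence
\begin{equation}\label{inc}
\mu'\geq(\kappa^2-\mu^2)y/\kappa>0\ .
\end{equation}
Let $I$ be the set of $\mu_c\in(0,1/2)$ for which $\mu$ reaches $1/2$ with $a>0$ and $M<\kappa N$. Each such solution is a star, because outside
\begin{equation}\label{ext}
a^2=(1-y)^2+2(\kappa N-M)/r^j>0\ .
\end{equation}
The set $I$ is open. It contains an interval ending at $1/2$, since $M/N\to1/2$ in the q-ball limit. Let $(\mu_*,1/2)$ be the largest such interval.

The stars in $I$ obey uniform bounds. Eq. \ref{int} and $\rho\geq1/3$ bound $R$ and give $a<1$. Eq. \ref{s} with $P<0$ gives $s<1$ for $r>0$. It also shows that $s\leq-1$, once true, remains true. At the surface, however, $2a(1+s)=(1+a)^2-y^2>0$ by eq. \ref{ext}. So $|s|<1$ for $0<r\leq R$. It follows that $|z|<2$ and $y^2=1+a^2-2as+2\hat P<4$.

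For $\mu_c=0$ the interior solution is de Sitter space, with $\mu=y=0$, and $z\to-\infty$ at its horizon. For small $\mu_c$, $z$ therefore falls below $-2$ before $\mu$ reaches $1/2$. Hence $\mu_*>0$.

Now let $\mu_c$ decrease to $\mu_*$, and start $\tau$ at a small fixed radius. Since $\NN$ is bounded and $\NN'$ stays away from zero, the surface is reached at a bounded $\tau$. Eqs. \ref{max} and \ref{az}, with $r'=ar/j$, form a polynomial system for $(r,a,y,z,\mu)$, which is regular even at $a=0$. So the solutions converge to the one with $\mu_c=\mu_*$. By eq. \ref{inc} it crosses $\mu=1/2$ transversally, and thus $R$, $M$ and $N$ converge.

The limit has $a\geq0$. Since $a'<0$ at any zero of $a$, such a zero can lie only at the surface. At the surface $|1-y|\leq a$, by eq. \ref{ext}. Equality must hold, as otherwise $\mu_*\in I$. The case $y=1-a$ with $a>0$ would give $s=1$, which is excluded. So $y=1+a\geq1$, and $M=\kappa N=R^jy$. We have proved:

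\begin{theorem}\label{Tsuper}
Let $\Lambda=0$, $D\geq4$ and $\kappa>1/2$. There is $\mu_*\in(0,1/2)$ such that each $\mu_c\in(\mu_*,1/2)$ gives a thin-wall star with $M<\kappa N$. As $\mu_c\to\mu_*$, the quantities $R$, $M$, $N$ tend to finite positive limits with $M=\kappa N\geq R^{D-3}$. The limiting exterior is an extremal Reissner--Nordstr\"om black hole, with the matter at or inside its horizon. In particular, $M<N$ on the whole family if and only if $e^2\leq(D-3)/(D-2)$.
\end{theorem}

\section{The case of a finite wall}

We return to the full equations \ref{ein}--\ref{kg}, with $\Lambda\leq0$ and small $\epsilon>0$. Fix a thin-wall star such that
\begin{equation}\label{hyp}
\mu_r(R)\neq0\ ,\qquad\sup_{r\geq R}\mu<1\ .
\end{equation}
We will construct an exact solution near it by shooting in $\sigma(0)$ at fixed $\mu_c$. The method is a version of Coleman's overshoot and undershoot argument \cite{bounce}.

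We begin with the interior. Let $\bar a$, $\bar\mu$ be the thin-wall interior solution, continued to some $R_+>R$. Put $\Sigma(\mu)=\sqrt{1+\mu}$ and $u=\sigma-\Sigma(\bar\mu)$. At $\sigma=\Sigma(\mu)$ we have $F=0$ and $F_\sigma=4\mu(1+\mu)>0$. Choose a small $d_0$, and then a small $d_1$, so that in the tube
\begin{equation}\label{tube}
|u|\leq d_0\ ,\qquad|\mu-\bar\mu|+|a-\bar a|\leq d_1\ ,
\end{equation}
$F_\sigma$ and $a$ have positive lower bounds and $|\Sigma(\mu)-\Sigma(\bar\mu)|\leq d_0/2$. For $|u(0)|<d_0$, let $r_1$ be the first radius at which the solution meets the boundary of the tube, or $R_+$ if there is none.

On $[0,r_1]$ we have $y=O(r^2)$, and eq. \ref{int} gives $1-a^2\geq-Cr^2$. The sum of eqs. \ref{ein} does not contain $w$, and yields $[\ln(a\alpha)]_r\geq-Cr$. Integrating eq. \ref{kg}, we get
\[
|\sigma_r(r)|\leq C|\sigma_r(r_0)|+C(r-r_0)/\epsilon^2\qquad\text{for }r_0<r\ .
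\]
For $r\leq\epsilon$ take $r_0=0$. Otherwise the mean value theorem gives $r_0\in(r-\epsilon,r)$ with $|\sigma_r(r_0)|\leq C/\epsilon$. So $w$, $\rho$ and $P$ are bounded independently of $\epsilon$. Consequently $a_r$, $\mu_r$ and $(\ln\alpha)_r$ are uniformly $O(r)$.

Let $\epsilon\to0$, and magnify by $1/\epsilon$ about any points with $(r_1-r)/\epsilon\to\infty$. A subsequence of the functions $\sigma$ converges locally in $C^1$ to a solution of $a^2\nabla^2\sigma=F(\sigma,\mu)$ on $\mathbb R^{D-1}$, with constant $a$ and $\mu$. This solution is bounded, and $F_\sigma$ has a positive lower bound on the tube. By the maximum principle it equals $\Sigma(\mu)$. So $\sigma-\Sigma(\mu)$ and $w$ tend to zero at such points.

By dominated convergence, every limit of $(a,\mu)$ then solves the thin-wall integral equations, and so equals $(\bar a,\bar\mu)$. For small $\epsilon$ the solution can therefore leave the tube only through $u=\pm d_0$.

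It does so transversally. Indeed, if $u=\pm d_0$ and $u_r=0$, then $\epsilon^2a^2u_{rr}=F+O(\epsilon^2)$ has the sign of $u$, which is impossible at a first contact. The same sign shows that data with $u(0)$ near $\pm d_0$ leave at a small radius through $u=\pm d_0$. Exit through either side before $R_+$ is thus an open condition on $u(0)$, and $r_1$ is continuous on these open sets.

Consider the largest interval of values $u(0)$, starting at $-d_0$, that lead to an exit through $u=-d_0$ before $R_+$. On it $r_1$ runs from $0$ to $R_+$. For any small $\gamma>0$ it contains a compact interval $J$ on which $|r_1-R|\leq\gamma$, with $r_1=R\pm\gamma$ at the two ends.

We next follow the solutions with $u(0)\in J$ through the wall. Let $x$ be the proper distance from $r_1$, divided by $\epsilon$. As $\epsilon\to0$, on bounded intervals of $x$ they approach solutions of $\sigma_x=w$, $w_x=F(\sigma,\mu)$ with constant $\mu=\bar\mu(r_1)$. The limiting orbit stays in the tube for all $x\leq0$. So it is the orbit that descends from the saddle $\Sigma(\mu)$, and on it $\lambda=-w/\sigma$ satisfies
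\begin{equation}\label{wall}
\lambda^2=U/\sigma^2-\mu^2+P_1/\sigma^2\ .
\end{equation}
Here $P_1$ is the pressure \ref{eos} at $\bar\mu(r_1)$. By eq. \ref{hyp}, $P_1$ has a simple zero at $r_1=R$. For that value, $\lambda=(3/2-\sigma^2)/\sqrt3$.

Choose $\mu_2$ with $\sup_{r\geq R}\mu<\mu_2<1$. Then choose small $\sigma_0,\lambda_0>0$ with
\begin{equation}\label{choice}
2\lambda_0^2<(1-\sigma_0^2)^2-\mu_2^2\ .
\end{equation}
If $\gamma$ is small, and then $\epsilon$ is small, every solution with $u(0)\in J$ crosses $\sigma=\sigma_0$ transversally at a radius $r_1+O(\epsilon)$, with $\lambda_0<\lambda<2$.

We continue each solution as long as $\lambda_0<\lambda<2$. Then $\sigma$ and $w$ are $O(e^{-\lambda_0x})$. The quantities $m$, $\NN$, $\alpha/a$ and $\theta+\kappa y\alpha/a$ are constant in vacuum. As long as they stay near their values for the thin-wall exterior, $a$ stays away from zero, $\mu<\mu_2$, and $r$ grows at most like $e^{C\epsilon x}$. Their $x$ derivatives are then $O(\epsilon r^C\sigma^2)$, so their total change is $O(\epsilon)$. By continuity they do stay near those values. Also $\Xi=[(j+1)a+jz]/r$ is bounded, and eq. \ref{kg} becomes
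\begin{equation}
\lambda_x=\lambda^2-(1-\sigma^2)^2+\mu^2-\epsilon\,\Xi\lambda\ .
\end{equation}
The right side is positive at $\lambda=2$, and negative at $\lambda=\lambda_0$ by eq. \ref{choice}. So the two exits define disjoint open subsets of $J$.

By eq. \ref{wall}, a limiting orbit with $P_1>0$ leaves through $\lambda=2$ at finite $x$, and one with $P_1<0$ leaves through $\lambda=\lambda_0$. For small $\epsilon$ the two ends of $J$ therefore lie in different subsets. Since $J$ is connected, some solution never leaves. It exists for all $r$, and $\sigma$ is positive and decays exponentially. For these solutions any limit of $P_1$ must vanish, so $r_1\to R$. The wall and the tail contribute $O(\epsilon)$ to the four quantities above. Rescaling $t$ so that $\alpha/a\to1$ at infinity, we obtain:

\begin{theorem}\label{Texact}
Let $D\geq4$ and $\Lambda\leq0$, and let a thin-wall star satisfy eq. \ref{hyp}. For every sufficiently small $\epsilon>0$, the full field equations have a regular solution without horizon, with the same $\mu_c$, whose scalar amplitude is positive and decays exponentially in proper distance. As $\epsilon\to0$ its metric converges locally uniformly to that of the thin-wall star, and $M$, $N$ and $\omega$ converge. This applies to every star of Theorem \ref{Tsub}, and to those of Theorem \ref{Tsuper} with $\mu_c$ near $1/2$.
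\end{theorem}

\section{Conclusions}

Charge cannot make a q-star with nonnegative pressure arbitrarily heavy. In flat spacetime its mass and radius are less than those of one extremal black hole, which is fixed by the surface density through eq. \ref{Rstar}. Radially stable stars approach this limit at the critical coupling $e_c=\frac12\sqrt{(D-3)/(D-2)}$. By Theorem \ref{Texact}, exact solutions also come arbitrarily close to this mass.

The similarity with four dimensions found in \cite{prikas} extends up to $D=10$. From $D=11$ on, neutral q-stars have no turning point and no growing radial mode, for any $\Lambda\leq0$. In flat spacetime a coupling slightly below $e_c$ brings both back.

Above $e_c$ the family that starts from q-balls ends on an extremal black hole. For $e_c<e\leq2e_c$ the stars remain stable against decay into free particles up to that point. For $e>2e_c$ the ratio $M/N$ passes through $1$ first. The value $e=1$ lies in the second range in every dimension, which accounts for the end point $M=N$ found in \cite{prikas}.

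Our statements about modes concern linear radial pulsations of the thin-wall fluid with $e\leq e_c$. We have not proved the corresponding statements at finite $\epsilon$, nor radial stability along the family of Theorem \ref{Tsuper}. The maximum mass for $\Lambda<0$ also remains open.

\end{document}
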